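\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{scho}[theo]{Scholium}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\Ht}{\widehat{\mathrm H}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\topic}[1]{\bigskip\noindent\textsc{#1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}\large\bf
On the Quillen map for the mod $2$ cohomology of finite simple groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\topic{Quillen's approximation}

Write $\HH^*G$ for the mod $2$ cohomology of a finite group $G$, and call a group \emph{elementary} if it is isomorphic to some $(\Z/2)^r$. The restrictions of a class to the elementary subgroups of $G$ form a family compatible with inclusions and conjugations. Let $\mathrm L(G)$ be the algebra of all such families. Quillen \cite{Qu} proved that the kernel of
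$$\mathrm q_G:\HH^*G\longrightarrow \mathrm L(G)$$
is the nilradical, and that every element of $\mathrm L(G)$ has a $2^k$-th power in the image. When $\mathrm q_G$ is bijective, computing $\HH^*G$ becomes a problem in invariant theory. We denote by $\cR$ the class of groups for which $\mathrm q_G$ is injective, and by $\cN\subset\cR$ the class of those for which it is bijective.

\topic{The role of the Steenrod algebra}

A group lies in $\cN$ exactly when its cohomology is a $\mathcal Nil$-closed unstable module, meaning that $\mathrm{Hom}$ and $\mathrm{Ext}^1$ into it from nilpotent unstable modules vanish \cite[\S1]{La}. This property passes from a Sylow $2$-subgroup to the whole group. In this way Gunawardena, Lannes and Zarati \cite{GLZ} showed that the symmetric groups lie in $\cN$, and Lannes \cite{La} did the same for the finite Coxeter groups and the alternating groups. For the latter, injectivity is due to Giusti and Sinha \cite{GS}.

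It is natural to ask which other simple groups behave like the alternating groups. We answer this completely.

\topic{The simple groups whose Quillen map is an isomorphism}

\begin{theo}\label{main}
Let $G$ be a non-abelian finite simple group. Then $\mathrm q_G$ is an isomorphism if and only if $G$ is isomorphic to one of the following:
\begin{itemize}
\item[(1)] an alternating group $\fA_n$;
\item[(2)] $L_2(q)$, or a Ree group ${}^2G_2(q)$;
\item[(3)] an orthogonal group $\Omega_n^{\eta}(q)$, with $q$ odd and $n\ge5$, that does not contain $-1$ (so $n$ is odd, or $n=2m$ and $q^m\not\equiv\eta\bmod 4$);
\item[(4)] $Sp_6(2)$, the Janko group $J_1$, or the Lyons group $Ly$.
\end{itemize}
\end{theo}

\begin{cor}\label{sylow}
The Lyons group is the only simple group in $\cN$ whose Sylow $2$-subgroups are not in $\cN$.
\end{cor}

We use the classification of finite simple groups and standard facts on their local subgroups. We use no machine computation of cohomology.

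\topic{Two constraints valid for all finite groups}

Both $\cR$ and $\cN$ are closed under passage to centralizers of elementary subgroups. Most groups are excluded by applying one of the next two theorems to a centralizer.

\begin{theo}\label{conn}
Let $E$ be a central elementary subgroup of a finite group $C$. Suppose that the involutions of $C\setminus E$ are partitioned into two conjugation-invariant sets $X_1,X_2$, that no element of $X_1$ commutes with an element of $X_2$, and that each $X_i$ contains the three involutions of a four-group. Then $\HH^*C$ has a non-zero nilpotent element.
\end{theo}

\begin{theo}\label{corank}
Let $C\in\cN$ have $2$-rank $e+1$ and a central elementary subgroup $E$ of rank $e$. Let $A_1,\dots,A_m$ represent the conjugacy classes of maximal elementary subgroups. Then $N_C(A_i)/C_C(A_i)$ has order $1$ if $m=1$, and order $2$ if $m\ge2$.
\end{theo}

In characteristic $2$ and for sporadic groups, it is almost always injectivity that fails.

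\begin{theo}\label{nilp}
Let $G$ be a sporadic group, or a simple group of Lie type in characteristic $2$, not isomorphic to a group of Theorem \ref{main}. Then $\HH^*G$ has non-zero nilpotent elements, except possibly when $G$ is one of
$$\Omega_8^\pm(2),\ \Omega_{10}^\pm(2),\ {}^3D_4(2),\ M_{11},\ M_{12},\ Co_3,\ HN,\ Th,\ Fi_{23},\ Fi_{24}',\ \mathbb M .$$
In particular $GL_n(2)$ and its unitriangular subgroup have reduced cohomology if and only if $n\le4$.
\end{theo}

We do not determine all the simple groups in $\cR$.

{\footnotesize
\begin{center}\textit{Credits}\end{center}
The inheritance properties of Section \ref{classes} and the closure properties of Section \ref{positive} come from \cite{La}. Lemma \ref{regular} is Duflot's theorem \cite{Du}, with the proof of Broto and Henn \cite{BH}; Green \cite{Gr} applied such arguments to associated primes. Proposition \ref{selfc} is a known consequence of Benson--Carlson duality \cite{BC1}. Theorem \ref{conn} is an analogue of Hartshorne's connectedness theorem \cite{Ha}, and its proof uses the vanishing of Tate products studied in \cite{BC2}. For several groups of small rank the answer can be read off from earlier computations, for which see \cite{AM}. In particular the cohomology of $Ly$ and of $2{\cdot}\fA_{10}$ was computed in \cite{AKMU}; Appendix \ref{lyons} treats this case independently.\par}

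\section{On the classes $\cR$ and $\cN$}\label{classes}

\begin{pro}\label{inherit}
Let $\mathcal C$ be $\cR$ or $\cN$.
\begin{itemize}
\item[(a)] If $G\in\mathcal C$, then every retract of $G$ and every centralizer of an elementary subgroup of $G$ lies in $\mathcal C$.
\item[(b)] If a subgroup of odd index of $G$ lies in $\mathcal C$, then so does $G$.
\item[(c)] If $O\triangleleft G$ has odd order, then $G\in\mathcal C$ if and only if $G/O\in\mathcal C$.
\end{itemize}
\end{pro}

\begin{proof}
Direct summands of reduced, or $\mathcal Nil$-closed, unstable modules have the same property. This gives the statement on retracts and, by transfer, (b). The module $\HH^*C_G(E)$ is a summand of $\mathrm T_E\HH^*G$. The functor $\mathrm T_E$ preserves both properties, since it is exact and preserves sums of cohomologies of elementary groups \cite[\S2]{La}. In (c), inflation is an isomorphism.
\end{proof}

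We shall use this proposition without further mention.

\begin{lem}\label{low}
We have $G\notin\cR$ in each of the following cases:
\begin{itemize}
\item[(a)] $G$ has a quotient $\Z/4$ or $Q_8$;
\item[(b)] $G$ has a non-split double cover in which every involution lifts to an involution.
\end{itemize}
\end{lem}

\begin{proof}
There is a non-zero class of degree $1$, respectively $2$, vanishing on all subgroups of order $2$. A linear or quadratic form over $\F_2$ that vanishes at every point is zero, so this class lies in $\ker\mathrm q_G$.
\end{proof}

\section{On groups with a central elementary subgroup}

Let $E$ be a central elementary subgroup of $C$, and let $\chi_1,\dots,\chi_e$ be a basis of $\HH^1E$, viewed also as real characters. Let $\rho_j$ be the sum of two copies of $\mathrm{Ind}_E^C\chi_j$, let $\zeta_j$ be its top Stiefel--Whitney class, and put
$$M=S(\rho_1)\times\dots\times S(\rho_e),\qquad n=\dim M=\textstyle\sum_j(|\zeta_j|-1).$$
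The group $E$ acts freely on the connected manifold $M$. An elementary subgroup meeting $E$ trivially has a fixed point on $M$, since it fixes a non-zero vector of each $\rho_j$.

Multiplication $E\times C\to C$ gives a coaction $\Delta$ of $\HH^*E$ on $\HH^*C$.

\begin{lem}\label{regular}
Let $N$ be an $\HH^*C$-module with a coaction of $\HH^*E$ such that $\Delta(hx)=\Delta(h)\Delta(x)$. Then $\zeta=(\zeta_1,\dots,\zeta_e)$ is regular on $N$.
\end{lem}

\begin{proof}
Let $\Delta_j$ be the coaction of the subgroup of order $2$ of $E$ killed by all $\chi_i$ with $i\ne j$. Then $\Delta_j\zeta_i=1\otimes\zeta_i$ for $i\ne j$, while $\Delta_j\zeta_j$ is a monic polynomial in $\chi_j$. So $\Delta_j$ descends to $N/(\zeta_1,\dots,\zeta_{j-1})$, where it is injective by the counit. In this quotient, $\zeta_jx=0$ forces $\Delta_jx=0$, hence $x=0$.
\end{proof}

\begin{scho}\label{embed}
We have $\HH^*C/(\zeta)=\HH^*_C(M)$. If $C\in\cR$, this ring embeds in $\prod_A\HH^*A/(\zeta)$, where $A$ runs over the maximal elementary subgroups.
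\end{scho}

\begin{proof}
The first claim follows from the Gysin sequences. For the second, each $A$ contains $E$, so the lemma applies to the cokernel of the injection $\HH^*C\to\prod_A\HH^*A$.
\end{proof}

The ring $\HH^*A/(\zeta)$ is Cohen--Macaulay of dimension $\operatorname{rk}A-e$.

Let $K$ be the mod $2$ chain complex of an equivariant triangulation of $M$, placed in cohomological degrees $-n,\dots,0$. Poincar\'e duality gives $\HH^j(C;K)=\HH_C^{n+j}(M)$. Tate hypercohomology fits into the exact sequence
\begin{equation}\label{norm}
\HH_{-j}(C;K)\to\HH^j(C;K)\to\Ht^j(C;K)\to\HH_{-j-1}(C;K),
\end{equation}
where $\HH_0(C;K)=\F_2$ and $\HH_i(C;K)=0$ for $i<0$. Let $\Sigma\subset M$ be the set of points with stabilizer of even order. The chains of $(M,\Sigma)$ are projective, so $\Ht^*(C;K)=\Ht^*(C;C_*\Sigma)$.

\begin{pro}\label{selfc}
If $C\in\cR$ and $E$ is a maximal elementary subgroup, then $|C:E|$ is odd.
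\end{pro}

\begin{proof}
Here $\Sigma$ is empty, so (\ref{norm}) identifies $\HH^n_C(M)$ with $\HH_0(C;K)$, and likewise for $E$. Restriction to $E$ becomes the homology transfer $\F_2\to\F_2$, which is multiplication by $|C:E|$. It is injective by \ref{embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Let $\Sigma_i$ be the union of the fixed sets of the elements of $X_i$. A point stabilizer $H$ meets $E$ trivially. Every involution of $H$ is conjugate to one commuting with a given central involution of a Sylow $2$-subgroup of $H$, so all of them lie in the same $X_i$. Hence $\Sigma=\Sigma_1\sqcup\Sigma_2$, and
$$\Ht^*(C;K)=\Ht^*(C;C_*\Sigma_1)\oplus\Ht^*(C;C_*\Sigma_2).$$

Let $V_i$ be a four-group whose involutions lie in $X_i$. A point fixed by $V_i$ gives a map of $V_i$-complexes $\F_2\to K$. Push the generator of $\Ht^{-1}V_i$ along this map and corestrict to $C$. We obtain a class $\alpha_i\in\Ht^{-1}(C;K)$ in the $i$-th summand. It has two properties.

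First, $\alpha_i$ maps to the generator of $\HH_0(C;K)$ in (\ref{norm}). Indeed the augmentation $K\to\F_2$ reduces this to the bijectivity of corestriction $\Ht^{-1}V_i\to\Ht^{-1}C$.

Second, $\alpha_i$ is killed by $\HH^{>0}C$. By the projection formula it suffices to see that $\HH^1V_i\cdot\Ht^{-1}V_i=0$. Otherwise a class of degree $1$ would be invertible in $\Ht^*V_i$, which is not periodic.

Thus $\alpha_1+\alpha_2$ is non-zero and lifts to a class $a\in\HH^{-1}(C;K)$. By (\ref{norm}), $\HH^j(C;K)$ injects into $\Ht^j(C;K)$ for $j\ge1$. So $a$ is a non-zero element of $\HH^*C/(\zeta)$ killed by $\HH^{\ge2}C$. Every maximal elementary subgroup $A$ has rank greater than $e$, so $\HH^*A/(\zeta)$ has positive depth and contains no such element. By \ref{embed}, $C\notin\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corank}]
We use the following theorem of Benson and Carlson \cite{BC1}. If $\HH^*C$ is Cohen--Macaulay, its quotient by a homogeneous system of parameters of degrees $n_i$ satisfies Poincar\'e duality in formal dimension $\sum(n_i-1)$.

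Let $y_i\in\HH^1A_i$ be the linear form with kernel $E$. The group $N_C(A_i)/C_C(A_i)$ consists of transvections with axis $E$; let $2^{k_i}$ be its order. Its invariant ring $R_i$ is polynomial on $y_i$, on $e-k_i$ further linear forms, and on $k_i$ forms $x(x+y_i)$. So $R_i/(y_i)$ is a polynomial subring of $\HH^*E$, over which $\HH^*E$ is free. Moreover $R_i/(\zeta,y_i)$ has top degree $n-k_i$. Let $s_i\in R_i$ represent its top class; then $s_i|_E\notin(\zeta)\HH^*E$.

Distinct maximal elementary subgroups meet in $E$. Hence $\HH^*C=\mathrm L(C)$ is the ring of families $(f_i)\in\prod R_i$ having a common restriction to $E$. It contains each $y_iR_i$, and in particular $y=\sum y_i$. By \ref{embed}, $(\zeta,y)$ is a regular system of parameters. The socle of $\HH^*C/(\zeta,y)$ therefore lies in degree $n$.

If $m=1$, then $\HH^*C=R_1$, so $k_1=0$. Suppose $m\ge2$. The class $y_is_i$, of degree $n+1-k_i$, lies in the socle, and it remains to see that it is non-zero there. Suppose $y_is_i\equiv yf$ modulo $(\zeta)$. Restriction to $A_i$ gives $f_i\equiv s_i$, and restriction to another $A_j$ gives $f_j\equiv0$, both modulo $(\zeta)$. Restricting further to $E$ gives $s_i|_E\in(\zeta)\HH^*E$, a contradiction. So $k_i=1$.
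\end{proof}

\topic{The criteria used below}

Call a $2$-group $P$ \emph{bipartite} if $P=AB$, where $A$ and $B$ are elementary, $A\cap B$ has index at least $4$ in each, and all involutions of $P$ lie in $A\cup B$.

\begin{cor}\label{critR}
Let $P$ be a Sylow $2$-subgroup of $G$. Then $G\notin\cR$ if
\begin{itemize}
\item[(a)] $P$ is not elementary and all its involutions are central; or
\item[(b)] $P$ is bipartite.
\end{itemize}
\end{cor}

\begin{proof}
For (a), apply \ref{selfc} to the centralizer of $\Omega_1(P)$.

For (b), put $E=A\cap B$ and $C=C_G(E)\supset P$. The maximal elementary subgroups of $P$ are $A$ and $B$, and both are normal since $P=AB$. They are not conjugate in $C$. Otherwise, by Burnside's fusion argument, they would be interchanged by $N_C(P)/P$, which has odd order.

Let $t\in C\setminus E$ be an involution, conjugated so that $C_P(t)$ is a Sylow subgroup of $C_C(t)$. If $t\in A$, all involutions of $C_P(t)$ lie in $A$, so every maximal elementary subgroup containing $t$ is conjugate to $A$. The same holds for $B$. This partitions the involutions of $C\setminus E$ as Theorem \ref{conn} requires.
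\end{proof}

\begin{cor}\label{critN}
We have $G\notin\cN$ in each of the following cases:
\begin{itemize}
\item[(a)] $G$ induces two distinct transvections with the same axis on an elementary subgroup of maximal rank;
\item[(b)] a Sylow $2$-subgroup $P$ has an abelian subgroup $T\supset(\Z/4)^2$ of index at most $2$, which is inverted by every element of $P\setminus T$;
\item[(c)] $G$ is $GL_2(q)$ or $GU_2(q)$ with $q$ odd.
\end{itemize}
\end{cor}

\begin{proof}
For (a), apply Theorem \ref{corank} to the centralizer of the axis. In (b), if $T$ contains all involutions of $P$, use \ref{critR}(a). Otherwise take an involution $t\notin T$. Then $\Omega_1(T)\langle t\rangle$ has maximal rank, and the elements of order $4$ of $T$ induce on it at least three transvections with axis $\Omega_1(T)$. In (c), every four-group is conjugate to the diagonal one, on which a permutation matrix acts non-trivially. This contradicts Theorem \ref{corank} with $m=1$.
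\end{proof}

\section{The groups of the list}\label{positive}

Let $\theta:G\to\Z/2$ be non-trivial. Say that $(G,\theta)$ is \emph{closed} if $G$ and $\ker\theta$ lie in $\cN$. By \cite[\S4]{La}, this means that $\HH^*G$ is $\mathrm P$-$\mathcal Nil$-closed in the sense of \cite[\S5]{La}. The results of \cite[\S\S2--7]{La} then give the following.
\begin{itemize}
\item $\cN$ is closed under products and under $G\mapsto\fS_2\wr G$. It contains the Sylow $2$-subgroups of alternating groups and of finite Coxeter groups.
\item If $(G,\theta)$ and $(G',\theta')$ are closed, so is $(G\times G',\theta+\theta')$.
\item If $(G,\theta)$ is closed, so is $\fS_2\wr G$ with the character that is trivial on $\fS_2$ and equal to $\theta+\theta$ on $G\times G$.
\end{itemize}

\begin{pro}\label{pos}
The groups of Theorem \ref{main} lie in $\cN$. Except for $Ly$, so do their Sylow $2$-subgroups.
\end{pro}

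\begin{proof}
The Sylow $2$-subgroups of $L_2(q)$, ${}^2G_2(q)$ and $J_1$ are dihedral or elementary, and $W(E_7)=\Z/2\times Sp_6(2)$. The group $Ly$ contains $2{\cdot}\fA_{10}$ with odd index; see Theorem \ref{A10}.

For the orthogonal groups, let $q\equiv\varepsilon=\pm1\bmod4$, let $2^a$ be the $2$-part of $q-\varepsilon$, and let $\theta$ be the spinor norm. The plane $\langle1,1\rangle$ has dihedral orthogonal group of order $2(q-\varepsilon)$. Take a Sylow $2$-subgroup $D$ of it containing a reflection in a unit vector. Then $\theta|_D$ is non-trivial and its kernel is dihedral of order $2^a\ge4$. So $(D,\theta)$ is closed.

Let $S$ be a Sylow $2$-subgroup of $\fS_m\wr D\subset O(\langle1\rangle^{2m})$. It is a product of iterated wreath products of $D$, of order $2^{(a+1)m}(m!)_2$. Interchanging two sums of planes is a product of an even number of reflections in vectors of norm $2$, so it has trivial spinor norm. Hence $(S,\theta)$ is closed.

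The map $g\mapsto(g,\det g)$ embeds $\ker\theta|_S$ in $\Omega_{2m+1}(q)$. If $-1\notin\Omega^\eta_{2m+2}(q)$, the form is $\langle1\rangle^{2m+1}\perp\langle\nu\rangle$ with $\nu$ a non-square. Correcting determinant and spinor norm by the last two reflections then embeds $S$ in $\Omega^\eta_{2m+2}(q)$. Both images are Sylow subgroups, because $(q^{2i}-1)_2=2^{a+1}i_2$ and $(q^{m+1}-\eta)_2=2$.
\end{proof}

\section{On groups of Lie type in odd characteristic}\label{odd}

We keep the notation $q\equiv\varepsilon\bmod4$. Our reference for groups of Lie type is \cite{GLS}.

\begin{pro}
A simple group of Lie type in odd characteristic that is not in the list of Theorem \ref{main} is not in $\cN$.
\end{pro}

\begin{proof}
Below, $\eta=+$ denotes the untwisted form and $\eta=-$ the twisted one. The groups $PSp_4(q)$ and $L_4^\eta(q)$ are counted as orthogonal groups.

\medskip\noindent(1) \emph{$L_n^\eta(q)$ with $n=3$ or $n\ge5$.} For $n=3$, the centre of $SL_3^\eta(q)$ has odd order and an involution has centralizer $GL_2^\eta(q)$; apply \ref{critN}(c).

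For $n\ge5$, let $E$ consist of the matrices $\mathrm{diag}(a,a,b_3,\dots,b_n)$ of determinant $1$ with entries $\pm1$. The characters $a,b_3,\dots,b_n$ of $E$ are distinct. A matrix centralizing $E$ modulo scalars permutes them by multiplication by a fixed character. That character is trivial, since only $a$ has multiplicity $2$. So the centralizer in $L_n^\eta(q)$ consists of the images of the block matrices $(g,\lambda_3,\dots,\lambda_n)$. It retracts onto $GL_2^\eta(q)$ by $\lambda_3^{-1}g$, with section $g\mapsto(g,1,\dots,1,\det g^{-1})$.

\medskip\noindent(2) \emph{$E_6^\eta(q)$.} The centre has odd order, so we may use the simply connected group. Take a maximal torus $\mathbf T$ on which Frobenius acts by $t\mapsto t^{\eta q}$, and a root $\alpha$. Put $E=\mathbf T[2]\cap\ker\alpha$. The Weyl group acts faithfully on the non-degenerate quadratic space $\mathbf T[2]$, and only $1$ and $s_\alpha$ fix the hyperplane $E$ pointwise. So the algebraic centralizer of $E$ is generated by $\mathbf T$ and the root groups of $\pm\alpha$. Since $\alpha$ and $\alpha^\vee$ are both indivisible, it is the product of $GL_2$ and a torus. The finite centralizer therefore has $GL_2^\eta(q)$ as a direct factor.

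\medskip\noindent(3) \emph{${}^3D_4(q)$ and $G_2(q)$.} These have $2$-rank $3$ and contain $2^3{\cdot}L_3(2)$. Apply \ref{critN}(a).

\medskip\noindent(4) \emph{$PSp_{2n}(q)$ with $n\ge3$; $F_4(q)$, $E_7(q)$, $E_8(q)$; and $P\Omega_{2m}^\eta(q)$ with $m\ge3$ and $-1\in\Omega$, assuming $8\mid q-\varepsilon$ if $m$ is odd.} In each case the adjoint algebraic group has a maximal torus $\mathbf T$ on which Frobenius acts by $t\mapsto t^{\varepsilon q}$. The exponent of the centre of the simply connected group divides $(q-\varepsilon)/2$. Hence $T=\mathbf T\cap G$, the image of the simply connected finite torus, contains $E=\mathbf T[2]$. It also contains $(\Z/4)^2$, because the rank exceeds the rank of that centre by at least $2$.

No root is divisible by $2$ in the root lattice $\Lambda$. So $C_G(E)$ normalizes $\mathbf T$, and $C_G(E)/T$ consists of Weyl elements $w\equiv1$ modulo $2\Lambda$. Such a $w$ satisfies $w^2=1$, and $(1-w)/2$ is an orthogonal projection preserving $\Lambda$. Here $\Lambda$ is a lattice $D_r$ ($r\ge3$), $E_7$ or $E_8$, so it is indecomposable. Thus $w=\pm1$, and \ref{critN}(b) applies to $C_G(E)$.

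\medskip\noindent(5) \emph{$P\Omega^\eta_{2m}(q)$ with $m$ odd, $-1\in\Omega$ and $8\nmid q-\varepsilon$.} Now $2$ is not a square in $\F_q$. If $J$ is an isometry with $J^2=-1$, the space is an orthogonal sum of planes $\langle v,Jv\rangle$. On each, $J$ is the product of the reflections in $v$ and $v+Jv$. So $J$ has spinor norm $2^m$ and is not in $\Omega$. Lemma \ref{low}(b) applies to the cover $\Omega\to P\Omega$.
\end{proof}

\section{On groups of Lie type in characteristic $2$}\label{even}

Here $q$ is even, so centres and diagonal automorphism groups have odd order. For centralizers of involutions see \cite{AS}. Recall that $L_3(2)$, $L_4(2)$, $Sp_4(2)'$ and $U_4(2)$ occur in Theorem \ref{main} as $L_2(7)$, $\fA_8$, $\fA_6$ and $\Omega_5(3)$.

\begin{pro}\label{char2}
Let $G$ be a simple group of Lie type in characteristic $2$ that is not in the list of Theorem \ref{main}. Then $G\notin\cN$. Moreover $G\notin\cR$, except possibly for $\Omega_8^\pm(2)$, $\Omega_{10}^\pm(2)$ and ${}^3D_4(2)$.
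\end{pro}

\begin{proof}
(1) \emph{$L_n(q)$.} Write $n=i+1+j$ with $q^i,q^j\ge4$. Let $P$ be the block unitriangular group with blocks of sizes $i,1,j$, and let $E$ be its $i\times j$ corner. Then $P$ is the Sylow $2$-subgroup of $C_G(E)$. The element with off-diagonal column $x$ and row $y$ has square $xy\in E$, which vanishes only if $x=0$ or $y=0$. So $P$ is bipartite.

\medskip\noindent(2) \emph{$Sz(q)$, ${}^2F_4(q)$, and $U_n(q)$ with $n\ne4$.} Corollary \ref{critR}(a) applies to $Sz(q)$ and to $GU_3(q)$, including $q=2$. In $GU_n(q)$, the centralizer of an involution with $k$ Jordan blocks of size $2$ retracts onto $GU_k(q)\times GU_{n-2k}(q)$. Take $k=1$ for $n=5$, and $k=3$ for $n\ge6$. In ${}^2F_4(q)$ with $q\ge8$, an involution has centralizer $[q^{10}]{:}Sz(q)$. In ${}^2F_4(2)'$, one has a centralizer with quotient $5{:}4$, and \ref{low}(a) applies.

\medskip\noindent(3) \emph{$Sp_{2n}(q)$ with $q\ge4$.} The only non-trivial commutator relation in the Sylow $2$-subgroup of $Sp_4(q)$ is $[x_a(t),x_b(s)]=x_{a+b}(ts)x_{2a+b}(t^2s)$. So this subgroup is bipartite. For $n\ge3$, the centralizer of a transvection retracts onto $Sp_{2n-2}(q)$.

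\medskip\noindent(4) \emph{$F_4(q)$, and $Sp_{2n}(2)$ with $n\ge4$.} By the last remark, the only symplectic case to treat is $Sp_8(2)\cong B_4(2)\subset F_4(2)$. Write the roots of $F_4$ as $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12\sum\pm e_i$. Let $w$ interchange $(e_1,e_2)$ and $(e_3,e_4)$, and take the Frobenius map $F(x_\beta(t))=x_{w\beta}(t^q)$. Its fixed groups in $F_4$ and $B_4$ are $F_4(q)$ and $B_4(q)$. Let $E$ be generated by the elements
$$x_{e_1+e_2}(t)\,x_{e_3+e_4}(t^q),\qquad x_{e_1}(t)\,x_{e_3}(t^q)\qquad(t\in\F_{q^2}).$$
On the $26$-dimensional module, the first element acts as $(1+tX)(1+t^qX')$. The functions $1,t,t^q,t^{q+1}$ are linearly independent on $\F_{q^2}$. So the centralizer of $E$ centralizes both long root groups. Applying the exceptional isogeny gives the same conclusion for the two short root groups.

The centralizer of these four root groups lies in the intersection of two parabolic subgroups containing the standard torus, and it meets this torus trivially. It is therefore the unipotent group whose roots $(b_1,\dots,b_4)$ satisfy
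$$b_1\ge0,\quad b_1+b_2\ge0,\quad b_3\ge0,\quad b_3+b_4\ge0.$$
(Orthogonal short root groups commute in characteristic $2$.) These roots lie in a product of two pointed plane cones. The roots with both components non-zero therefore span a normal subgroup. A complement is the product $U\times U'$ of two maximal unipotent subgroups of type $B_2$, which lie in $B_4$ and are interchanged by $F$. So in both $F_4(q)$ and $B_4(q)$, the centralizer of $E$ retracts onto $(U\times U')^F$. This is the Sylow $2$-subgroup of $Sp_4(q^2)$, which is bipartite.

\medskip\noindent(5) \emph{$\Omega^\pm_{2m}(q)$ with $m\ge3$, including $U_4(q)=\Omega_6^-(q)$.} The stabilizer of a singular point has as radical the orthogonal space $V_0$ of dimension $2m-2$. A non-singular vector $v\in V_0$ has centralizer $V_0{:}Sp_{2m-4}(q)$. This settles $m\ge4$ when $q\ge4$, and $m\ge6$ when $q=2$.

For $\Omega_6^-(q)$ with $q\ge4$, let $E\subset V_0$ be the $\F_q$-span of $v$ and a singular vector $e\perp v$. A Sylow $2$-subgroup of $C_G(E)$ is $V_0{:}U$, where $U\cong\F_q$ consists of the Eichler transformations of $V_0$ attached to $(e,tv)$. Each non-trivial element of $U$ has fixed space $E^\perp=E$. So $V_0{:}U$ is bipartite, with $A=V_0$ and $B=EU$.

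For $q=2$ and $m\ge4$, let $N$ be a totally singular subspace of dimension $m-1$. The radical of its stabilizer is the group $\mathsf Q_{m-1}$ of Appendix \ref{special}. The centre $\Lambda^2N$ of this radical has centralizer $\mathsf Q_{m-1}{:}\Omega_2^\pm(2)$. By Proposition \ref{Qk}, $G\notin\cN$.

\medskip\noindent(6) \emph{$G_2(q)$ and ${}^3D_4(q)$.} The group $G_2(2)'=U_3(3)$ has an involution centralizer $GU_2(3)$, with quotient $\Z/4$. In the other cases let $k$ be $\F_q$ or $\F_{q^3}$ respectively, with trace $\mathrm{Tr}:k\to\F_q$. Let $a$ and $b$ be the short and long simple roots. The normalizer of $Z=X_{3a+b}X_{3a+2b}$ is parabolic, with radical $R=X_aX_{a+b}X_{2a+b}Z$, and $C_G(Z)/R$ has odd order. The subgroup $A=X_{2a+b}Z$ is elementary and normal in this parabolic, and
$$[x_a(t)x_{a+b}(s),\,x_{2a+b}(u)]=x_{3a+b}(\mathrm{Tr}\,tu)\,x_{3a+2b}(\mathrm{Tr}\,su).$$
Let $E\subset A$ be defined by $\mathrm{Tr}\,u=0$. An element of $R\setminus A$ centralizes $E$ exactly when $t,s\in\F_q$, and it then commutes with no element of $A\setminus E$. For $q\ge4$, Theorem \ref{conn} applies to $C_G(E)$, with $X_1=A\setminus E$ and with $X_2$ containing the involutions of $x_a(\F_q)$. In ${}^3D_4(2)$, the group $A$ has the maximal rank $5$, and $x_a(1)$, $x_{a+b}(1)$ induce distinct transvections with axis $E$.

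\medskip\noindent(7) \emph{$E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$.} In the simply connected groups, the centralizer of a long root element retracts onto $SL_6(q)$, $SU_6(q)$, $\Omega_{12}^+(q)$ and $E_7(q)$ respectively.
\end{proof}

\section{On the sporadic groups}\label{spor}

The subgroup structures quoted here are in \cite{At}, \cite[Chapter 5]{GLS} and \cite[Chapter 5]{Wi}.

\begin{pro}\label{sporadic}
No sporadic group other than $J_1$ and $Ly$ lies in $\cN$. The groups in \emph{(1)--(5)} below are not in $\cR$.
\end{pro}

\begin{proof}
(1) \emph{$M_{22}$, $M_{23}$, $McL$, $J_2$, $J_3$, $M_{24}$, $He$.} In the first five, a Sylow $2$-subgroup has centre of order $2$ and contains with index $2$ the Sylow $2$-subgroup $P$ of $L_3(4)$. So the bipartite group $P$ is a Sylow subgroup of the centralizer of the four-group $Z(P)$. The last two have the Sylow $2$-subgroup of $L_5(2)$. Its $2\times2$ corner is normal and has bipartite centralizer, by \ref{char2}(1).

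\medskip\noindent(2) \emph{$Suz$, $Ru$, $Co_1$, $\mathbb B$.} There is a four-group with centralizer $2^2\times L$, where $L$ is $L_3(4)$, $Sz(8)$, $G_2(4)$, $F_4(2)$ respectively.

\medskip\noindent(3) \emph{$HS$, $O'N$.} The maximal subgroup $4^3.L_3(2)$ is the normalizer of a group $2^3$, whose centralizer is thus $4^3$. Apply \ref{low}(a).

\medskip\noindent(4) \emph{$Co_2$, $J_4$.} There are involutions with split centralizers $2^{10}{:}\mathrm{Aut}(\fA_6)$ and $2^{11}{:}(M_{22}{:}2)$. Each of $\mathrm{Aut}(\fA_6)$ and $M_{22}{:}2$ has an outer involution whose centralizer, of order $40$ and $640$ respectively, has quotient $5{:}4$. Apply \ref{low}(a).

\medskip\noindent(5) \emph{$Fi_{22}$.} An involution has centralizer $2{\cdot}U_6(2)$. In it, the radical $2^9$ of the parabolic $2^9{:}L_3(4)$ lifts to an elementary group $2^{10}$. This radical contains an involution $\bar t$ with centralizer $2^9{:}(3^2{:}Q_8)$ in $U_6(2)$. The centralizer of a lift of $\bar t$ maps onto a subgroup of index at most $2$ of that group. It therefore has a quotient $Q_8$ or $\Z/4$.

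\medskip\noindent(6) \emph{$M_{11}$, $M_{12}$, $Co_3$, $Th$.} In $M_{11}$ an involution has centralizer $GL_2(3)$. The group $M_{12}$ has the Sylow $2$-subgroup of $G_2(3)$, so it has $2$-rank $3$ and contains $2^3{\cdot}D_8$, with $D_8$ acting faithfully. The group $Th$ has $2$-rank $5$ and contains $2^5{\cdot}L_5(2)$. So \ref{critN}(a) applies to both. In $Co_3$ an involution has centralizer $2\times M_{12}$.

\medskip\noindent(7) \emph{$HN$.} An involution $z$ has centralizer $2{\cdot}HS{:}2$, and $HS{:}2$ has a maximal subgroup $4^3{:}(2\times L_3(2))$. Let $T$ be the preimage of $4^3$, and let $x$ be an element of order $7$ normalizing it. There is no non-zero $x$-invariant alternating form on $2^3$. So $T$ is abelian, and $T=\langle z\rangle\times[T,x]$. The centralizer of $\Omega_1(T)$ lies in $T\langle u\rangle$, where $u$ lifts the central factor $2$.

Since $2^3$ is absolutely irreducible, $u$ acts on $4^3$ as a scalar $s=\pm1$. The map $t\mapsto t^ut^{-s}$ is an $x$-invariant homomorphism $4^3\to\langle z\rangle$, hence trivial. So $u$ centralizes or inverts $T$, and \ref{critN}(b) applies.

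\medskip\noindent(8) \emph{$Fi_{23}$, $Fi_{24}'$.} These have maximal subgroups $2^{6+8}.(\fA_7\times\fS_3)$ and $2^{6+8}.(\fA_8\times\fS_3)$. The normal subgroup $Q=2^{6+8}$ is special. Its centre $Z$ is the irreducible even-weight module of $\fA_7$, and $Q/Z=N\otimes\F_2^2$ with $\dim N=4$. Thus $C_G(Z)=Q.\fS_3$.

The stabilizer in $\fA_7$ of a non-zero $x\in N$ is $L_3(2)$, which fixes no non-zero vector of $Z$. So the squaring map $Q/Z\to Z$ vanishes on pure tensors. It is therefore given by an alternating bilinear map $N\times N\to Z$. The induced map $\Lambda^2N\to Z$ is non-zero and equivariant, hence bijective. So $Q\cong\mathsf Q_4$, and Proposition \ref{Qk} applies.

\medskip\noindent(9) \emph{The Monster.} We use Conway's notation \cite{Co}. The four-group $Z=\{1,x_{-1},y_{-1},z_{-1}\}$ has centralizer $2^{2+11+22}{\cdot}M_{24}$. This has a normal elementary subgroup $A=2^{2+11}$, with $A/Z$ the even part of the Golay cocode. The quotient $2^{22}$ acts faithfully on $A$, as $\mathrm{Hom}(A/Z,Z)$.

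A dodecad $d$ defines a hyperplane $E\supset Z$ of $A$. Only the identity of $M_{24}$ fixes $E/Z$ pointwise, so the centralizer of $E$ is $A\langle x_d,y_d\rangle$. As $d$ has square $-1$ in the Parker loop, Conway's relations give
$$x_d^2=x_{-1},\qquad y_d^2=y_{-1},\qquad z_d^2=z_{-1},\qquad x_dy_dz_d\in Z,$$
and the elements of $A\setminus E$ invert $x_d$ and $y_d$. Hence $(x_dy_d)^2=x_d^2y_d^2$. So $T=E\langle x_d,y_d\rangle$ is abelian and contains $(\Z/4)^2$, and \ref{critN}(b) applies.
\end{proof}

\begin{proof}[Proof of \ref{main}, \ref{sylow} and \ref{nilp}]
Theorems \ref{main} and \ref{nilp} follow from Sections \ref{positive}--\ref{spor} and the classification of finite simple groups. For the unitriangular groups, use \ref{inherit}(b) when $n\ge5$ and \ref{pos} when $n\le4$. For Corollary \ref{sylow}, it remains to note that $Ly$ has the Sylow $2$-subgroup of $McL{:}2$. The latter group is not in $\cN$, since it has an involution with centralizer $2\times M_{11}$.
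\end{proof}

\appendix
\begin{center}\large\bf Appendices\end{center}

\section{On a family of special $2$-groups}\label{special}

Let $N=\F_2^k$. Let $\mathsf Q_k$ be the central extension of $N\otimes\F_2^2=N\oplus N$ by $Z=\Lambda^2N$ with squaring map $(x,y)\mapsto x\wedge y$.

\begin{pro}\label{Qk}
Let $k\ge3$, and let $C$ contain $\mathsf Q_k$ as a normal subgroup, with $Z$ central. Suppose that $C/\mathsf Q_k$ acts faithfully on $N\otimes\F_2^2$ through $1\otimes GL_2(2)$. Then $\mathrm q_C$ is not surjective in degree $4$.
\end{pro}

\begin{proof}
For $0\ne u\in N$, the preimage $A_u$ of $u\otimes\F_2^2$ is elementary, normal and self-centralizing in $C$. Let $a,b$ be the coordinates on $\F_2^2$, and put $\omega=ab(a+b)\in\HH^3A_u$.

Let $n_1,\dots,n_k$ be the basis of $N$, and put $v=n_1$. The coefficient of $n_2\wedge n_3$ is a linear form on $Z$ vanishing on $v\wedge N=[\mathsf Q_k,A_v]$. It extends to a $C$-invariant linear form $\lambda$ on $A_v$, because $\F_2^2$ is a projective $GL_2(2)$-module. Assign the restriction of $\omega\lambda$ to each subgroup of $A_v$, and $0$ to all other elementary subgroups. This defines an element of $\mathrm L(C)$. Indeed, a subgroup of $A_v$ centralized by an element outside $A_v$ does not map onto $v\otimes\F_2^2$, so $\omega$ vanishes on it.

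Suppose that this element comes from $\HH^4C$. Restrict to the subgroup $\mathsf Q_3$ built on $n_1,n_2,n_3$, obtaining $\xi\in\HH^4\mathsf Q_3$. The spectral sequence of the central extension has
$$E_2=\F_2[x_1,x_2,x_3,y_1,y_2,y_3]\otimes\F_2[z_1,z_2,z_3],\qquad d_2z_i=p_i=x_jy_l+x_ly_j,$$
where $\{i,j,l\}=\{1,2,3\}$. The class $\xi$ vanishes on the three elementary subgroups lying over $x=0$, $y=0$ and $x=y$. Their spectral sequences degenerate. So a cycle $c\in E_2^{d,4-d}$ representing the leading term of $\xi$ vanishes on these three subspaces. This forces $d\ge2$.

If $d=2$, it forces $c=\sum p_ig_i(z)$, with the $g_i$ quadratic. The products $p_ip_j$ are linearly independent, so $d_2c=0$ gives $\partial_ig_i=0$ and $\partial_ig_j=\partial_jg_i$. Hence $g_i=\sum_r\alpha_{ir}z_r^2+\beta z_jz_l$, with $\beta$ independent of $i$. But then $c$ is the boundary of $\sum\alpha_{ir}z_iz_r^2+\beta z_1z_2z_3$.

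So $\xi$ has filtration at least $3$. Its class in $E_\infty^{3,1}$ is represented by some $\sum f_iz_i$ with $\sum f_ip_i=0$. By the Hilbert--Burch theorem, $f_i=gx_i+hy_i$ with $g$ and $h$ quadratic forms. Over $u\in\F_2^3$ we have $x=au$ and $y=bu$, and this class restricts to
$$\bigl(a\,g(au,bu)+b\,h(au,bu)\bigr)\textstyle\sum u_iz_i .$$
The coefficient of $a^2b$ in the first factor is a quadratic form $\varphi(u)$, so $\sum_u\varphi(u)=0$. But the construction of $\xi$ gives $\varphi(v)=1$, and $\varphi(u)=0$ for $u\ne v$. This is a contradiction.
\end{proof}

\section{On the double cover of $\fA_{10}$}\label{lyons}

Let $w_i\in H=\HH^*\fA_{10}$ be the Stiefel--Whitney classes of the permutation representation. Let $\Gamma=2{\cdot}\fA_{10}$ be the double cover classified by $w_2$.

\begin{theo}\label{A10}
The map $\mathrm q_\Gamma$ is an isomorphism.
\end{theo}

\topic{A filtration of $H$}

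Let $V_k\subset\fS_{2^k}$ be the regular elementary subgroup. Up to conjugacy, the maximal elementary subgroups of $\fA_{10}$ are the even parts $A_1,\dots,A_4$ of $V_1^5$, $V_2\times V_1^3$, $V_2^2\times V_1$ and $V_3\times V_1$. The invariant rings of their normalizers are
$$\F_2[w_2,w_3,w_4,w_5],\quad \F_2[a_2,a_3,b_2,b_3],\quad \F_2[a_2,a_3,b_2,b_3]^{\fS_2},\quad \F_2[d_4,d_6,d_7].$$
The total class $w$ restricts to $(1+a_2+a_3)(1+b_2+b_3)$ on $A_2$ and $A_3$, and to $1+d_4+d_6+d_7$ on $A_4$. The third ring is free over $\F_2[w_2,w_3,w_4,w_6]$ on $1$ and $w_5$, with
\begin{equation}\label{rel}
w_5^2=w_2(w_2w_6+w_3w_5)+w_3^2w_4 .
\end{equation}

Let $I_j\subset H$ be the ideal of classes vanishing on $A_1,\dots,A_j$. Then $I_4=0$ by \cite{La}. We claim that $M_j=I_{j-1}/I_j$ is the ideal of the $j$-th invariant ring generated by $1$, $a_3$, $a_3b_3$, $d_7$ respectively.

It is contained in this ideal, because the hyperplanes defined by the linear factors of the generator are conjugate into $A_{j-1}$. Conversely, let $f$ and $g$ be polynomials in $w_2,w_3$ with $w_3\mid f$. Let $\tau(f,g)\in H$ be the restriction of the transfer of $f\otimes g$ from $\fS_4\times\fS_6$ to $\fS_{10}$. By the double coset formula, its restriction to an elementary subgroup is a sum over the orbits of size $4$. So it vanishes on $A_1$ and $A_4$, and restricts to $f(a)g(b)$ on $A_2$. The class $\gamma=w_6+\tau(w_3,w_3)$ restricts to $0,0,a_3b_3,d_6$ on the four subgroups, and $w_7$ restricts to $0,0,0,d_7$. Multiplying $\gamma$ and $w_7$ by polynomials in the $w_i$ completes the proof of the claim.

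\topic{Koszul homology}

Let $T(-)$ denote Koszul homology for $(w_2,w_3,w_5)$, with exterior generators $u_1,u_2,u_4$ of total degrees $1,2,4$. From the above,
\begin{align*}
T(M_1)&=\F_2[w_4], & T(M_2)&=a_3\F_2[a_2,a_3]\otimes\Lambda(u_4),\\
T(M_3)&=\F_2[w_4,w_6]\{\gamma,\ \gamma w_5u_4\}, & T(M_4)&=w_7\F_2[w_4,w_6,w_7]\otimes\Lambda(u_1,u_2,u_4).
\end{align*}
Let $V=A_4$, and let $V'\subset A_2$ be the diagonal four-group, on which $a=b$. The classes $w_2,w_3,w_5$ vanish on both, so restriction gives a map
$$\rho:T(H)\to(\HH^*V\times\HH^*V')\otimes\Lambda(u_1,u_2,u_4).$$
In homological degree $0$, the lifts of the contributions of $M_1$, $M_3$ and $M_4$ are independent on $V$. The lifts $\tau(f,1)$ of the contribution of $M_2$ vanish on $V$ and are independent on $V'$. So $\rho$ is injective in homological degree $0$. The connecting homomorphisms of the filtration can only land in that degree, so they vanish. Thus $T(H)$ is filtered with quotients the $T(M_j)$.

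The group $V'$ detects $T(M_2)$ and kills $I_2$, while $V$ detects $T(M_4)$. By (\ref{rel}), the class $\gamma w_5u_4$ lifts to a cycle of the form
$$\gamma\bigl(w_5u_4+w_3w_4u_2+(w_2w_6+w_3w_5)u_1\bigr)+(\text{terms with coefficients in }I_3).$$
After subtracting an element of $T(M_4)$, we obtain a lift $\kappa$ with $\rho(\kappa)=0$. It has homological degree $1$ and total degree $15$. We conclude that
$$\ker\rho=\F_2[w_4,w_6]\,\kappa,\qquad w_7\kappa=0 .$$

\topic{The Eilenberg--Moore spectral sequence}

Consider the fibration $B\Gamma\to B\fA_{10}\to K(\Z/2,2)$. The polynomial generators of $\HH^*K(\Z/2,2)$ may be chosen to map to $w_2,w_3,w_5$ and to classes of degrees $9,17,\dots$. The latter vanish on $V$ and $V'$, so they lie in the ideal $(w_2,w_3,w_5)$. Hence
$$E_2=T(H)\otimes\Lambda(u_8,u_{16},\dots).$$
The preimages $\widetilde V,\widetilde V'\subset\Gamma$ are elementary, so their spectral sequences degenerate. In them, $u_i$ is represented by $u^i$, where $u$ is a linear form non-zero on the centre of $\Gamma$.

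The differential $d_r$ lowers homological degree by $r\ge2$, and $\rho$ is injective in homological degree $0$. So the $u_i$ with $i\ge8$, and all classes of $T(H)$ of homological degree at most $2$, are permanent cycles. The only other generator is $\mu=w_7u_1u_2u_4$, of total degree $14$. Either it is a permanent cycle, or $d_2\mu=\kappa$.

Let $\zeta\in\HH^8\Gamma$ represent $u_8$, and put $D=\F_2[d_4,d_6,d_7,\zeta]\subset\HH^*\widetilde V$. Let $R$ be the ring of invariants of $W=N_\Gamma(\widetilde V)/\widetilde V\cong GL_3(2)$. Comparing leading terms shows that $1$ and the surviving classes among the $w_7u_S$ and $w_7\mu$ give free $D$-submodules of $R$ of rank $8$. Here $u_S$ is a non-empty product of distinct elements of $\{u_1,u_2,u_4\}$. There is always such a submodule $R_0$ with generators in degrees $0,8,9,\dots,13,21$. If $\mu$ survives, there is also one with generators in degrees $0,8,9,\dots,14$.

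The group $W$ contains no transvection of $\widetilde V$. Such an element would centralize the preimage of a hyperplane of $V$. We may take this hyperplane to be the diagonal of $V_2\times V_2$, and the element to be represented in $V_2\times1$. But the preimage of $V_2\times V_2$ is $Q_8\circ Q_8$, in which they do not commute.

For a linear group over $\F_2$ without transvections, the Poincar\'e series of the invariants has vanishing second Laurent coefficient at $t=1$ \cite{BCB}. So that of $R$ is $\frac1{168}(1-t)^{-4}+O((1-t)^{-2})$. A free $D$-module of rank $8$ whose generators have mean degree $\bar m$ has series
$$\tfrac1{168}\bigl((1-t)^{-4}+(\tfrac{21}2-\bar m)(1-t)^{-3}\bigr)+O((1-t)^{-2}).$$
If $\mu$ survived, we would have a submodule with $\bar m=77/8<21/2$, which is impossible. So $d_2\mu=\kappa$. Then $E_3$ injects into the spectral sequences of $\widetilde V$ and $\widetilde V'$. Therefore $E_3=E_\infty$ and $\mathrm q_\Gamma$ is injective.

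For $R_0$ we have $\bar m=21/2$, so $R/R_0$ has codimension at least $2$ over $D$. Since $R_0$ is free and $R$ is torsion-free, $R=R_0$. Adding up the contributions to $E_3$ now gives the Poincar\'e series
\begin{equation}\label{series}
P(\HH^*\Gamma)=P(R)+\frac{t^3}{(1-t^2)(1-t^3)(1-t^4)},
\end{equation}
in which the last term comes from $M_2$.

\topic{Surjectivity}

An involution of $\fA_{10}$ lifts to an involution exactly when it moves $8$ points. A subgroup $B$ all of whose non-trivial elements are of this kind has $2+8/|B|$ orbits. It follows that $B$ is conjugate into $V$ or $V'$. So $\widetilde V$ and $\widetilde V'$ represent the maximal elementary subgroups of $\Gamma$.

The normalizer of $\widetilde V'$ induces all $24$ automorphisms fixing the centre: $GL_2(2)$ acts on $V'$, and $V_2\times1$ supplies the translations. Its invariants are polynomial on $a_2$, $a_3$ and a class of degree $4$. An element of $\mathrm L(\Gamma)$ vanishing on $\widetilde V$ restricts to a multiple of $a_3$ on $\widetilde V'$, since the subgroups of order $2$ of $V'$ are conjugate into $V$. So the right-hand side of (\ref{series}) is a coefficientwise upper bound for $P(\mathrm L(\Gamma))$. The injection $\mathrm q_\Gamma$ is therefore bijective. \qed

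\end{document}
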